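\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
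\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Hilbert's tenth problem in class field towers of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert's tenth problem, class field towers, Selmer groups, $p$-adic closures of unit groups}
\subjclass[2020]{11U05, 11R37, 11R27}

\begin{abstract}
Let $K$ be any number field and let $p\in\{2,3\}$. Let $L/K$ be a pro-$p$ extension in which only finitely many primes ramify, none of them above $p$, and whose Galois group is not $p$-adic analytic. We prove that Hilbert's tenth problem is unsolvable over $\cO_L[1/N]$ for all sufficiently divisible $N$. The result concerns the infinite extension $L$ itself, not its finite layers. It applies to all Hilbert $2$- and $3$-class field towers that satisfy the Golod--Shafarevich inequality, for example the $2$-tower of $\Q(\sqrt{-30030})$. The proof uses no abelian variety and no real place. It interprets arithmetic by means of the $p$-adic closures of groups of relative units. For $p\geq5$ we obtain the same conclusion provided that two Selmer groups over the base field vanish.
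\end{abstract}

\maketitle

\section{Introduction}

Hilbert's tenth problem over a ring $A$ is the task of deciding, by an algorithm, which finite systems of polynomial equations have a solution in $A$. We call it \emph{unsolvable} if there is no such algorithm for systems with coefficients in a suitable finitely generated subring of $A$. For $A=\Z$, unsolvability is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}. Denef and Lipshitz \cite{DL} conjectured that $\Z$ is diophantine in the ring of integers of every number field. Ray and Weston \cite{RW} used Iwasawa theory to verify this for all layers of certain anticyclotomic $\Z_p$-towers. The conjecture has since been proved by Koymans--Pagano \cite{KP} and by Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS}, and the recent preprints \cite{OAI,BB} treat the field $\Q$.

These results do not apply to the union of a tower, because the equations that they produce depend on the layer. For infinite algebraic extensions $L/\Q$, the known results include the following.
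\begin{itemize}
\item If $L=\overline{\Q}$, then the problem over $\cO_L$ is solvable (cf.\ \cite{Rum}).
\item If $L/\Q$ is abelian and finitely ramified, then it is unsolvable over $\cO_L$ and over rings of $S$-integers of $L$ (cf.\ \cite{Shl07,Shl09,MRS}).
\item If $L$ is a pro-$p$ extension of a number field, then the full first-order theory of $\cO_L$ is undecidable (cf.\ \cite{MRSunits}). The argument needs universal quantifiers.
\end{itemize}
The principal tool for existential statements is the following criterion \cite[Theorem 1.1]{MRS}.

\begin{theorem}[Mazur--Rubin--Shlapentokh]
Let $L$ be a totally real field or a quadratic extension of one, and let $K\subseteq L$ be a number field. If there is an abelian variety $B_{/K}$ such that $B(K)$ is infinite and $B(L)/B(K)$ is torsion, then $\cO_K$ is diophantine in $\cO_L$.
\end{theorem}

To our knowledge, the published unsolvability results for rings of $S$-integers of infinite extensions all require either that $L$ be close to a totally real field, or that some abelian variety have finite positive rank over $L$. Neither is available for the infinite class field towers of Golod and Shafarevich \cite{GS} over a general number field. In this paper we treat such towers by a different method.

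\subsection{Main results}

\begin{definition}
A \emph{tame $p$-tower} is a Galois extension $L$ of a number field $K$ such that $\Gal(L/K)$ is a pro-$p$ group, only finitely many primes of $K$ ramify in $L$, and no prime above $p$ ramifies. It is \emph{non-analytic} if $\Gal(L/K)$ is not a $p$-adic analytic group. (Finite groups count as analytic.)
\end{definition}

Fontaine and Mazur \cite{FM} conjecture that every infinite tame $p$-tower is non-analytic.

\begin{theorem}\label{main}
Let $p\in\{2,3\}$, let $K$ be any number field, and let $L/K$ be a non-analytic tame $p$-tower. Then there is an integer $N_0\geq1$ such that Hilbert's tenth problem is unsolvable over $\cO_L[1/N]$ for every positive multiple $N$ of $N_0$.
\end{theorem}

The Golod--Shafarevich inequality rules out analytic groups, and we obtain the following.

\begin{theorem}\label{main aux}
Let $p\in\{2,3\}$, and let $K$ be a number field with $r$ archimedean places whose class group has $p$-rank greater than $2+2\sqrt{r+1}$. Let $L$ be the union of the Hilbert $p$-class field tower of $K$. Then Hilbert's tenth problem is unsolvable over $\cO_L[1/N]$ for all sufficiently divisible $N$. For $p=2$, this applies to $K=\Q(\sqrt{-30030})$ and to $100\%$ of quadratic fields, ordered by discriminant.
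\end{theorem}

Both results are deduced from Theorem \ref{criterion}, a criterion valid for every prime $p$. Its hypothesis is the vanishing of two Selmer groups over the base field.

\subsection{Method of proof}
We represent an integer $n\geq0$ by any element of $L$ that has valuation $n$ at every place above $p$. Valuations have long been used in this way for function fields (cf.\ \cite{Phe}). The argument has four steps.
\begin{enumerate}
\item We find an auxiliary extension $M/K$ whose relative units can be prescribed freely at one half $V$ of the primes above $p$, and are then determined at the other half $V'$. This persists up the tower. It gives a Galois-equivariant linear operator $\cA$ from local units at $V$ to local units at $V'$, whose graph is diophantine to arbitrary precision.
\item Using $\cA$ and finitely many auxiliary primes, we force an element to have the same valuation at all of the infinitely many places above $p$.
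\item We convert such a valuation $n$ into a pair of units which are very close to a pair $(y,y^n)$ at one place. If $y\neq1$ is close to $1$, then $n$ is close to $(y^n-1)/(y-1)$, and this yields multiplication.
\item We show that $y\neq 1$ can be taken arbitrarily close to $1$. This uses the $p$-adic Waldschmidt--Masser theorem, the growth of non-analytic groups, and Olson's theorem on zero sums.
\end{enumerate}
Recovering an exponent from $(y^n-1)/(y-1)$ is a classical device in the subject (cf.\ \cite{Den,MRSunits}). The passage up the tower in step (1) is the usual fixed point argument of Iwasawa theory. It works because the ramified primes are made ``silent'', as in \cite{MR,ABHS}. The field $M$ is found by counting cubic and quartic fields \cite{DW,BSW}, and only here do we need $p\leq3$.

\subsection{Outlook/future directions}
Our results have three limitations. First, the proof uses units with large valuations at $p$ and at the auxiliary primes, so it does not reach the ring $\cO_L$. Second, it gives a diophantine interpretation of arithmetic, but does not show that $\Z$ is a diophantine subset of $\cO_L[1/N]$. Third, for $p\geq5$ we do not verify the hypothesis of Theorem \ref{criterion}, which is an indivisibility statement of Cohen--Lenstra type. It would be interesting to remove any of these, or to allow infinite ramification at $p$.

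\subsection{Organization}
Section \ref{s2} collects facts about tame towers and about diophantine conditions over them. Section \ref{s3} studies relative units and constructs the operator $\cA$. The general criterion is proved in Section \ref{s4}. In Section \ref{s5} we verify its hypothesis for $p\in\{2,3\}$ and deduce Theorems \ref{main} and \ref{main aux}.

\section{Preliminaries}\label{s2}

\subsection{Tame towers}
Throughout, $p$ is a prime. We put $\ell=3$ if $p=2$, and $\ell=2$ otherwise. Let $L/K$ be a tame $p$-tower with Galois group $G$, and let $\Sigma$ be the set of finite primes that ramify in it. A \emph{layer} is a finite Galois extension $F/K$ contained in $L$. Places are finite unless we say otherwise. Above $p$ we normalize valuations by $\ord_w(p)=1$. If $R$ is a set of primes of $K$, then $R(F)$ is the set of places of $F$ above $R$.

By class field theory, the maximal abelian subextension $K_1/K$ of $L$ is finite, so $G$ is finitely generated. Put $\Gamma=\Gal(K_1/K)$. For any finite extension $P/K$, the extension $LP/P$ is a tame $p$-tower, and it is non-analytic if $L/K$ is.

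We often use the \emph{fixed point principle}: a nonzero discrete $p$-primary module over a pro-$p$ group has a nonzero invariant element. We also use the following remark. If a map of free $\Z_p$-modules of finite rank is injective modulo $p$, then it is injective modulo every $p^k$, and it is an isomorphism when the ranks agree.

\begin{lemma}\label{free}
Let a finite $p$-group $D$ act on a free $\Z_p$-module $U$ of finite rank. If the $D$-traces of $x_1,\dots,x_m\in U$ are linearly independent in $U/p$, then the map $\Z_p[D]^m\to U$ defined by the $x_i$ is injective modulo $p$.
\end{lemma}
\begin{proof}
The kernel modulo $p$ has no nonzero invariant element.
\end{proof}

The next lemma is our only use of non-analyticity. For a place $y\mid p$ of a layer $F$, let $D_y\subseteq\Gal(F/K)$ be the decomposition group. It is cyclic.

\begin{lemma}\label{growth}
Suppose that $L/K$ is non-analytic, and let $C,a>0$. There is a layer $F\supseteq K_1$ such that
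\begin{enumerate}
\item $[F:K]>Ce^a$, where $e$ is the exponent of $\Gal(F/K)$;
\item for each place $y\mid p$, the group $D_y\cap\Gal(F/K_1)$ contains no nontrivial normal subgroup of $\Gal(F/K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that no layer containing $K_1$ satisfies (1). Then every layer $F$ of exponent dividing $p^k$ has $[F:K]\leq[FK_1:K]\leq C(p^k[K_1:K])^a$. So the index of $\overline{G^{p^k}}$ in $G$ is bounded by a polynomial in $p^k$. A finitely generated pro-$p$ group with this property is analytic \cite[Theorem 3.16 and Interlude A]{DDMS}, a contradiction.

Now start with a layer satisfying (1) with $a+[K:\Q]$ in place of $a$. As long as (2) fails, pass to the fixed field of a normal subgroup of order $p$ contained in some $D_y\cap\Gal(F/K_1)$. Each step divides the degree by $p$ and does not increase the exponent. It also divides by at least $p$ the product, over the primes of $K$ above $p$, of the orders of their decomposition groups. This product is at most $e^{[K:\Q]}$ at the start, so (1) holds at the end.
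\end{proof}

\subsection{Diophantine conditions}
From now until the end of Section \ref{s4}, we assume that \emph{$K$ is totally imaginary and contains $\mu_p$}. Put $A=\cO_L[1/N]$. Let $q_1\neq q_2$ be primes not dividing $N$. As in \cite{Den}, an element $x\in A$ is nonzero if and only if $xy_3=(q_1y_1-1)(q_2y_2-1)$ is solvable in $A$. We can therefore represent elements of $L$ by fractions, and elements of a finite extension $LP$ by coordinates. For sufficiently divisible $N$, the ring $\cO_{LP}[1/N]$ is free over $A$.

We call a condition on such elements \emph{diophantine} if, for all sufficiently divisible $N$, it is defined over $A$ by a positive existential formula with parameters.

The next lemma is standard. The proof follows \cite{Poo,Dit}; see also \cite{Shl18}.

\begin{lemma}\label{valuation}
Let $\fq$ be a prime of $K$. There is a set $J_\fq$, existentially definable in the field $L$, such that
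\[\{x\in L:\ord_wx>0\text{ for all }w\mid\fq\}\subseteq J_\fq\subseteq\{x\in L:\ord_wx\geq0\text{ for all }w\mid\fq\}.\]
If $\fq\notin\Sigma$, then the condition ``$\ord_wa\geq\ord_wb$ for all $w\mid\fq$'' is existentially definable in $L$.
\end{lemma}
\begin{proof}
Take a prime $\fq'\neq\fq$, and a central division algebra $B$ of degree $\ell$ over $K$ ramified exactly at $\fq$ and $\fq'$. Local degrees in a layer $F$ are prime to $\ell$, so $B\otimes F$ is ramified exactly above $\fq\fq'$. Its elements of reduced norm $1$ therefore have reduced trace integral at these places.

Choose $X^\ell-x_0X^{\ell-1}+\dots+(-1)^\ell\in\cO_K[X]$ irreducible modulo $\fq$ and modulo $\fq'$. Let $x\in F$ have positive valuation at all places above $\fq\fq'$. If we replace $x_0$ by $x_0+x$, the polynomial stays irreducible at all these places. The field it defines splits $B\otimes F$, and hence embeds in it. Thus $x$ lies in the set
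\[J(\fq')=\{\operatorname{Trd}(z)-x_0: z\in B\otimes L,\ \operatorname{Nrd}(z)=1\}.\]
By weak approximation, we may take $J_\fq=J(\fq')+J(\fq'')$, where $\fq''$ is a third prime.

Let $\varpi_\fq\in K$ be a uniformizer at $\fq$. If $\fq\notin\Sigma$, then $x$ is integral above $\fq$ if and only if $\varpi_\fq x^2\in J_\fq$. The last assertion follows by writing $a=bx$.
\end{proof}

We also need to distinguish cases place by place, and to say that something happens at one place at least. For the latter we use reciprocity, in the spirit of \cite{Koe}.

\begin{lemma}\label{places}
Let $\fq\notin\Sigma$. For $1\leq i\leq m$, let $\cP_i(w)$ be a finite conjunction of inequalities $\ord_wa\geq\ord_wb$ in variables $a\in L$, $b\in L^\times$. The following conditions are diophantine.
\begin{enumerate}
\item At every place $w\mid\fq$ of $L$, at least one $\cP_i(w)$ holds.
\item At some place $w\mid\fq$ of $L$, $\cP_1(w)$ holds.
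\end{enumerate}
\end{lemma}
\begin{proof}
(1) Ask for $\xi_1,\dots,\xi_m\in L$ with sum $1$, such that $\ord_w(\xi_ia)\geq\ord_wb$ for all $w\mid\fq$ and all inequalities in $\cP_i$. This implies (1), since at each place some $\xi_i$ has valuation at most $0$. Conversely, suppose that (1) holds, and take a layer containing the variables. Partition its places above $\fq$ into sets on which the various $\cP_i$ hold, and let the $\xi_i$ approximate their characteristic functions.

(2) By the Grunwald--Wang theorem, there is a cyclic extension $P/K$ of degree $\ell$ in which $\fq$ is inert. Let $\fq'$ be another inert prime. Let $S$ be the set of primes of $K$ dividing $N$. We may assume that $S$ contains $\fq$, $\fq'$ and the primes ramified in $P$. Write ``$\beta\approx\beta_0$ above $\fs$'' for $\beta/\beta_0-1\in\ell^2\varpi_\fs J_\fs$. By Hensel's lemma, this makes $\beta/\beta_0$ a local $\ell$-th power above $\fs$.

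Ask for $\xi\in L$ and $0\neq\beta\in A$ such that
\begin{enumerate}
\item[(a)] $\ord_w(\xi a)\geq\ord_wb$ for all $w\mid\fq$ and all inequalities in $\cP_1$;
\item[(b)] $(1-\xi)(\beta-1)\in\ell^2\varpi_\fq J_\fq$;
\item[(c)] $\beta\approx\varpi_{\fq'}$ above $\fq'$, and $\beta\approx1$ above $S\setminus\{\fq,\fq'\}$;
\item[(d)] for some $\alpha,\alpha'\in\cO_{LP}[1/N]$, the coefficients of the polynomial $\Nm_{LP/L}(\alpha+\alpha'X)$ generate the ideal $\beta A$.
\end{enumerate}
By Gauss's lemma, (d) says that $\beta$ generates the norm of the ideal $(\alpha,\alpha')$.

Suppose that these conditions hold, with all elements defined over a layer $F$. If $\ord_w\xi>0$ for all $w\mid\fq$, then the cyclic algebra $(FP/F,\beta)$ splits at every place not above $\fq'$. Its invariants above $\fq'$ add up to $[F:K]$ times a nonzero element of $\frac1\ell\Z/\Z$. This contradicts reciprocity. So $\ord_w\xi\leq0$ for some $w$, and $\cP_1(w)$ holds by (a).

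Conversely, let $\cP_1(w)$ hold at a place $w$ of a layer $F$ containing the variables. There is a Brauer class over $F$ which has the same invariants as $(FP/F,\varpi_{\fq'})$ above $\fq'$, and which splits at all other places except $w$. It is split by $FP$, so it has the form $(FP/F,\beta)$. After multiplying $\beta$ by a norm, we may assume that it is close to $\varpi_{\fq'}$ above $\fq'$ and close to $1$ at the other places of $S(F)\setminus\{w\}$. After multiplying by the $\ell$-th power of a suitable integer of $F$ close to $1$ above $S$, we may also assume that $\beta\in A$. Then (c) holds, and (d) holds because $\beta$ is a local norm outside $S$. Finally, let $\xi$ approximate the characteristic function of $\{w\}$.
\end{proof}

\section{Relative units in tame towers}\label{s3}

\subsection{Selmer groups}
Let $M/K$ be an extension of degree $\ell$, not necessarily Galois, \emph{in which every prime of $\Sigma$ is inert}. For each layer $F$, the algebra $F\otimes_KM=FM$ is a field, and places of $F$ above a prime inert in $M$ are inert in $FM$.

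Let $T$ be the norm one torus of $M/K$, and put $W=T[p]$. Let $F$ be a layer or a completion of one. The identity $x^\ell=(x^\ell/\Nm x)\cdot\Nm x$ and Kummer theory give
\begin{equation}\label{splitting}
(F\otimes M)^\times/p=T(F)/p\,\oplus\,F^\times/p,\qquad T(F)/p=H^1(F,W).
\end{equation}
Since $\mu_p\subset K$, we have $W(F)=0$ whenever $F\otimes M$ is a field. By inflation-restriction, $T(K)/p$ is the group of invariants in $T(F)/p$ for each layer $F$, and the local restriction maps at inert places are injective.

Let $w\mid p$ be a place of a layer $F$ that is inert in $FM$. Let $U_w(F)$ be the group of principal units in $T(F_w)$. It is a free $\Z_p$-module of rank $(\ell-1)[F_w:\Q_p]$, and $T(F_w)$ is its product with a finite group of order prime to $p$. Let $\loc_w\colon T(F)\to U_w(F)$ be the projection. We write $\Z_p$-modules additively.

For $y\in U_w(F)$ put $\nu_w(y)=\ord_w(\log y)$. The logarithm is injective on $U_w(F)$, so $\nu_w(y)=\ord_w(y-1)$ as soon as either side is at least $2$. Since $L/K$ is unramified above $p$, there is an integer $c_0\geq2$, independent of $F$ and $w$, such that for all integers $k\geq0$
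\begin{equation}\label{compare}
y\in p^kU_w(F)\ \Rightarrow\ \nu_w(y)\geq k-c_0,\qquad \nu_w(y)\geq k+c_0\ \Rightarrow\ y\in p^kU_w(F).
\end{equation}

For a set $V$ of primes of $K$ above $p$ that are inert in $M$, put $U_V(F)=\bigoplus_{w\in V(F)}U_w(F)$. Let $U_V(L)$ be the union of these modules. The inclusions between layers are injective modulo $p$. The trace maps between layers are surjective, because norms of principal units are surjective in unramified extensions.

A \emph{marked prime} is a prime $\fr\notin\Sigma$ of $K$, unramified in $M$, together with a prime $\mathfrak R$ of $M$ of degree one over it. For a place $\fs\mid\fr$ of $F$, let $\mathfrak S$ be the unique prime of $FM$ above both $\fs$ and $\mathfrak R$. Define the divisor
\[\delta_\fs=\ell\,\mathfrak S-\fs\cO_{FM}.\]
It has norm zero, and one of its coefficients is $-1$. For a finite set $R$ of marked primes, put
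\[E_R(F)=\Big\{z\in T(F):\operatorname{div}z=\sum_{\fs\in R(F)}f_\fs(z)\,\delta_\fs\text{ for some integers }f_\fs(z)\Big\}.\]
We regard $f(z)$ as a locally constant function on $R(L)$. It does not depend on $F$. The group $E(F)=E_\emptyset(F)$ of relative units has rank $(\ell-1)[F:\Q]/2$. Call $z\in T(F)$ \emph{normalized} if it is a principal unit at every inert place above $p$. The normalized elements of $E_R(F)$ have index prime to $p$, so they are dense in $E_R(F)\otimes\Z_p$.

Membership in $E_R(L)=\bigcup_FE_R(F)$ is diophantine. Indeed, we may assume that the primes of $R$ divide $N$, and we apply Lemma \ref{valuation} to $LM/M$. We ask that $z\in\cO_{LM}[1/N]$ have norm $1$, and that it be a unit above the primes dividing $N$ outside $R\cup\Sigma$. (It is automatically a unit above $\Sigma$.) For each $\fr\in R$, we ask for $g\in L^\times$ such that $zg$ is a unit above every prime of $M$ over $\fr$ other than $\mathfrak R$. Then $f_\fs(z)$ is the multiplicity of $\fs$ in $g$. Hence Lemmas \ref{valuation} and \ref{places} also apply to conditions on $f(z)$. By taking norms, they apply as well to valuations of elements of $LM$ at inert places.

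Finally, define
\[\Sel_R^V(F)=\Big\{x\in T(F)/p:\ \operatorname{div}x\in\sum_{\fs\in R(F)}\Z\delta_\fs\pmod p,\quad\loc_Vx\equiv0\pmod p\Big\}.\]

\begin{proposition}\label{control}
Suppose that $\Sel_R^V(K)=0$. Then the following hold for every layer $F$.
\begin{enumerate}
\item $\Sel_R^V(F)=0$, and $\loc_V\colon E_R(F)\otimes\Z_p\to U_V(F)$ is injective modulo $p$.
\item For any finite set $R'$ of marked primes, $f(E_{R'}(F))$ has finite index prime to $p$ in $\Z^{R'(F)}$.
\item Every class in $T(F)/p$ whose divisor vanishes modulo $p$ comes from $E(F)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) An invariant element of $\Sel_R^V(F)$ comes from some $x\in T(K)/p$. The condition at $V$ descends to $K$, because the local restriction maps are injective. The condition on the divisor descends outside $\Sigma$, because $F/K$ is unramified there. At the primes of $\Sigma$ it is automatic, because they are inert. So $x=0$, and the fixed point principle gives $\Sel_R^V(F)=0$. Since each $\delta_\fs$ has a coefficient $-1$, the group $E_R(F)/p$ injects into $T(F)/p$. The second assertion follows.

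For (2) and (3), we first show that a divisor of $FM$ with norm zero has ideal class of order prime to $p$. Let $j$ denote extension of ideals from $F$ to $FM$. Then $\ell^{-1}j\circ\Nm$ is an idempotent on the $p$-part of the class group of $FM$. If its kernel is nonzero, there is an unramified character $\phi$ of order $p$ with $\phi\circ j\circ\Nm=0$. Let $x\in(FM)^\times/p$ be the Kummer class of $\phi$. The character $\phi\circ j\circ\Nm$ has Kummer class $\Nm x$, so $x\in T(F)/p$. The divisor of $x$ vanishes modulo $p$. At an inert place $w$, the unramified Kummer classes lie in the summand $F_w^\times/p$ of \eqref{splitting}, so $x$ is trivial at $w$. Thus $x\in\Sel_R^V(F)=0$, a contradiction.

Consequently $m\delta_\fs=\operatorname{div}\beta$ for some $m$ prime to $p$. Then $\beta^\ell/\Nm\beta\in T(F)$ has divisor $\ell m\delta_\fs$, which proves (2). If $x\in T(F)$ has divisor divisible by $p$, it follows likewise that $x=\beta^pu$ with $u$ a unit. Then $x^\ell=(\beta^\ell/\Nm\beta)^p(u^\ell/\Nm u)$, which proves (3).
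\end{proof}

\subsection{Balanced extensions}

\begin{definition}\label{balanced}
The extension $M/K$ is \emph{balanced} if the following conditions hold.
\begin{enumerate}
\item All primes above $p$ are inert in $M$, and they can be divided into two sets $V$ and $V'$ such that $\sum_{v\in V}[K_v:\Q_p]=[K:\Q]/2$ and $\Sel_\emptyset^V(K)=0$.
\item There is a prime $q$ that splits completely in $K$ and lies below no prime of $\Sigma$, such that one prime above $q$ is totally ramified in $M$ and the others are unramified.
\end{enumerate}
\end{definition}

For the rest of this section, $M$ is balanced.

\begin{proposition}\label{square}
For each layer $F$, the maps $\loc_V$ and $\loc_{V'}$ are isomorphisms from $E(F)\otimes\Z_p$ onto $U_V(F)$ and $U_{V'}(F)$ respectively.
\end{proposition}
\begin{proof}
The three modules have the same rank. So Proposition \ref{control} gives the result for $V$, and it remains to show that $\Sel_\emptyset^{V'}(K)=0$. Let $x$ lie in this group, and let $u\in E(K)$. The $p$-th power Hilbert symbol $(x,u)$ over $M$ is trivial at each place not above $V$. By reciprocity, its product over $V$ is trivial. The decomposition \eqref{splitting} is orthogonal for the local symbol, which is therefore nondegenerate on $T(K_v)/p$. Since $E(K)$ surjects onto $U_V(K)/p$, we get $x\in\Sel_\emptyset^V(K)=0$.
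\end{proof}

We define
\[\cA=\loc_{V'}\circ\loc_V^{-1}\colon U_V(F)\xrightarrow{\ \sim\ }U_{V'}(F),\qquad\Psi=\loc_V-\cA^{-1}\loc_{V'}\colon T(F)\to U_V(F).\]
The map $\Psi$ kills $E(F)$. By Proposition \ref{control}(2), for each finite set $R$ of marked primes it induces a linear map
\[\Psi\colon\Z_p^{R(F)}\to U_V(F),\qquad\Psi(f(z))=\Psi(z)\quad\text{for }z\in E_R(F).\]
These maps are $G$-equivariant and compatible with inclusions of layers.

\subsection{A consequence of transcendence theory}
We shall show that each component of $\cA$ depends on many places. We use the $p$-adic case of the following theorem of \cite{Wal}, which is also proved in \cite{Das}.

\begin{theorem}[Waldschmidt--Masser]\label{WM}
Let $B$ be an $m\times n$ matrix whose entries are $p$-adic logarithms of algebraic numbers. If $\operatorname{rank}B<mn/(m+n)$, then there are $P\in\mathrm{GL}_m(\Q)$ and $Q\in\mathrm{GL}_n(\Q)$ such that $PBQ$ has a zero block of size $m'\times n'$ with $m'/m+n'/n>1$.
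\end{theorem}

View such a matrix as a pairing between $\Q$-vector spaces $\cY$ and $\cE$. For a subspace $\cY_1\subseteq\cY$, let $\rho(\cY_1)$ be the codimension of $\cY_1^\perp$ in $\cE$. The next lemma is a well known reformulation.

\begin{lemma}\label{slope}
Let $\vartheta>0$. If $\rho(\cY_1)\geq\vartheta\dim\cY_1$ for all $\cY_1\subseteq\cY$, then the matrix has rank at least $\frac{\vartheta}{1+\vartheta}\dim\cY$.
\end{lemma}
\begin{proof}
Choose $\cY_1\neq0$ for which $\vartheta_1=\rho(\cY_1)/\dim\cY_1$ is minimal. By minimality, the pairing between $\cY_1$ and $\cE/\cY_1^\perp$ has no zero block as in Theorem \ref{WM}. So its rank is at least $\frac{\vartheta_1}{1+\vartheta_1}\dim\cY_1$. Again by minimality, the pairing between $\cY/\cY_1$ and $\cY_1^\perp$ satisfies the hypothesis of the lemma. The matrix is block triangular with these two diagonal blocks, and we conclude by induction.
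\end{proof}

For $y\in V(F)$ and $w\in V'(F)$, let $\cA_{wy}\colon U_y(F)\to U_w(F)$ be the corresponding component of $\cA$.

\begin{proposition}\label{spread}
Let $F$ be a layer whose Galois group has exponent $e$, and let $w\in V'(F)$. Then
\[1+\#\{y\in V(F):\cA_{wy}\neq0\}\ \geq\ \frac{[F:\Q]^{1/2}}{2e\,[K:\Q]}.\]
\end{proposition}
\begin{proof}
Fix embeddings of $\overline\Q$ into $\overline\Q_p$ and $\mathbb C$. Let $\cX$ be the space of $\Q$-valued functions on the embeddings $FM\to\overline\Q$ that sum to zero above each embedding of $F$. Pair it with $\cE=E(F)\otimes\Q$ by
\[\langle x,u\rangle=\sum_\sigma x(\sigma)\log_p\sigma(u).\]
For integral $x$ and $u\in E(F)$, this vanishes exactly when $\prod_\sigma\sigma(u)^{x(\sigma)}$ is a root of unity. So $\rho(\cY_1)=\rho(\cY)$, where $\cY$ is the span of the $\Gal(\overline\Q/\Q)$-conjugates of $\cY_1$.

We claim that $\rho(\cY)\geq\frac12\dim\cY$ for every Galois-stable $\cY\subseteq\cX$. Write $\cX=\bigoplus_\tau\cX_\tau$, according to the restriction $\tau$ of an embedding to $K$. By Definition \ref{balanced}(2), an inertia group at $q$ has no invariants in one summand $\cX_\tau$ and acts trivially on the others. Averaging over this group and its conjugates shows that $\cY=\bigoplus_\tau(\cY\cap\cX_\tau)$. Complex conjugation fixes no $\tau$, so its fixed space $\cY^+$ has dimension $\frac12\dim\cY$.

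For $x\in\cY^+\otimes\R$, the form $u\mapsto\sum_\sigma x(\sigma)\log|\sigma(u)|$ vanishes on $\cY^\perp$. If it vanishes on all of $E(F)$, then it vanishes on all units of $FM$, because it kills $\cO_F^\times$. By Dirichlet's theorem $x$ is then constant, and hence zero. Thus $\rho(\cY)\geq\dim\cY^+$, as claimed.

Let $Z$ be the set of embeddings of $F$ that induce either $w$ or a place $y$ with $\cA_{wy}\neq0$. Let $\cX_Z\subseteq\cX$ consist of the functions supported above $Z$. Take $\cY_1\subseteq\cX_Z$, with Galois span $\cY$. The Galois group is transitive on embeddings, so the orthogonal projector onto $\cY$ has all diagonal entries equal to $\dim\cY/(\ell[F:\Q])$. These bound the diagonal entries of the projector onto $\cY_1$, of which at most $\ell\cdot\#Z$ are nonzero. Taking traces gives $\dim\cY_1\leq\#Z\cdot\dim\cY/[F:\Q]$. So Lemma \ref{slope} applies to $\cX_Z$ with $\vartheta=[F:\Q]/(2\,\#Z)$.

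Put $d=\dim\cX_Z\leq2\,\#Z$. The rank of the pairing on $\cX_Z$ is the rank of the image of $E(F)\otimes\Z_p$ in $U_w(F)\oplus\bigoplus_yU_y(F)$, where $y$ runs over the places with $\cA_{wy}\neq0$. This module has rank $d$. On the image, the $w$-component is determined by the others, so the pairing has rank at most $d-1$. Therefore $d-1\geq d\vartheta/(1+\vartheta)$, which gives $d>\vartheta$ and $\#Z>\frac12[F:\Q]^{1/2}$. Each place contributes at most $e[K:\Q]$ embeddings to $Z$, and the result follows.
\end{proof}

\section{A general criterion}\label{s4}

We now use a second extension $\wt M/K$. The objects of Section \ref{s3} attached to it carry a tilde, except for $f$ and $\loc$.

\begin{theorem}\label{criterion}
Let $p$ be any prime, and let $L/K$ be a non-analytic tame $p$-tower. Assume that $K$ is totally imaginary, contains $\mu_p$, and has degree at least $4$. Suppose that there are extensions $M$ and $\wt M$ of $K$ of degree $\ell$, in which all primes of $\Sigma$ are inert, such that
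\begin{enumerate}
\item $M$ is balanced;
\item one prime $\fp\mid p$ splits completely in $\wt M$, the set $\wt V$ of all other primes above $p$ consists of primes inert in $\wt M$, and $\wt\Sel{}_{\{\fp\}}^{\wt V}(K)=0$ for some marking of $\fp$.
\end{enumerate}
Then Hilbert's tenth problem is unsolvable over $\cO_L[1/N]$ for all sufficiently divisible $N$.
\end{theorem}

We keep these hypotheses throughout the section, and choose $c_0$ so that \eqref{compare} holds for both extensions. We write $1_X$ for the characteristic function of a set $X$ of places.

\subsection{Auxiliary primes}

\begin{lemma}\label{chebotarev}
Let $\theta\in U_V(K_1)$, $\eta\in\wt U_{\wt V}(K)$ and $k\geq1$. There are infinitely many primes $\fr\nmid p$ of $K$, split completely in $K_1$ and marked for both $M$ and $\wt M$, with the following properties.
\begin{enumerate}
\item For some prime $\fs\mid\fr$ of $K_1$, we have $\Psi(1_\fs)\equiv\theta\pmod{p^k}$.
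\item Some $\alpha\in\wt E_{\{\fr\}}(K)$ has $f(\alpha)=1$ and $\loc_{\wt V}\alpha\equiv\eta\pmod p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fields $M$ and $\wt M$ behave differently at $\fp$ and have degree at most $3$ over $K$, so they are linearly disjoint. Hence $P=K_1\otimes M\otimes\wt M$ is a field. Put $a=\ell^{-2}\theta$, and choose $\wt a\in\wt U_{\wt V}(K_1)$ with trace $\ell^{-2}\eta$. Regard $a$ and $\wt a$ as units of $\cO_P\otimes\Z_p$, equal to $1$ at the remaining places.

By Chebotarev's theorem for ray class fields, $P$ has infinitely many principal primes $(\beta)$ of absolute degree one with $\beta$ as close to $a\wt a$ as we wish. We discard those above ramified primes. Let $\beta_1$ and $\beta_2$ be the norms of $\beta$ to $K_1M$ and to $\wt M$. They generate primes of degree one, which determine $\fr$, $\fs$ and both markings. Since $\wt a$ has trivial norm to $K_1M$, the element $\beta_1$ is close to $\ell^{-1}\theta$ above $V$ and to $1$ above $V'$. Similarly, $\beta_2$ is close to $\ell^{-1}\eta$ above $\wt V$. Now $\beta_1^\ell/\Nm\beta_1$ has divisor $\delta_\fs$ and gives (1), while $\alpha=\beta_2^\ell/\Nm\beta_2$ gives (2).
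\end{proof}

We make the following choices once and for all.
\begin{itemize}
\item Choose $t,t'\in U_V(K)$, linearly independent modulo $p$, such that all local components of $t$ and of $\cA t$ are nonzero. This is possible because $U_V(K)$ has rank at least $2$. Put $b_w=\nu_w(t)$ for $w$ above $V$, and $b_w=\nu_w(\cA t)$ for $w$ above $V'$. Fix an integer $c\geq3c_0+1+\max|b_w|$.
\item Using Proposition \ref{control}(2), choose a normalized $\pi\in\wt E_{\{\fp\}}(K)$ such that $h=f(\pi)$ is positive and prime to $p$. By Proposition \ref{control}(1), the localizations of $\pi$ and of a basis of $\wt E(K)\otimes\Z_p$ extend to a basis of $\wt U_{\wt V}(K)$. For each additional basis vector $\eta$, take a prime from Lemma \ref{chebotarev}, with $\theta=0$. Let $R_0$ be the set of these primes.
\item For each class $\theta\in U_V(K_1)/p^{c+c_0}$, take a prime $\fr_\theta$ from Lemma \ref{chebotarev}, with $k=c+c_0$ and $\eta=\loc_{\wt V}\pi$. Let $R$ be the set of these primes.
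\end{itemize}
We take all these primes to be distinct.

\subsection{Elements of constant valuation}

\begin{proposition}\label{constant}
There is a diophantine set $\cC\subseteq L^\times$ which contains $p^n$ for all $n\geq0$ and has the following property. For each $s\in\cC$, the number $\ord_ws$ is a nonnegative integer that does not depend on the place $w\mid p$.
\end{proposition}
\begin{proof}
Choose $\theta,\theta'\in U_V(K_1)$ with traces $t,t'$. For $\gamma\in\Gamma$, let $\fr_\gamma\in R$ be the prime attached to $\theta+(\gamma-1)\theta'$. Let $\fs_\gamma$ be the prime of $K_1$ given by Lemma \ref{chebotarev}(1). Taking traces, we find that
\begin{equation}\label{trace}
\Psi(1_{\fr_\gamma})\equiv t\pmod{p^{c+c_0}}.
\end{equation}
By the fixed point principle, $\Psi$ is therefore injective modulo $p$ on functions supported above $\fr_\gamma$.

\emph{Step 1.} Let $\cN$ be the $G$-module of tuples $(f_\gamma)_{\gamma\in\Gamma}$, where $f_\gamma$ is a locally constant $\Z/p^c$-valued function on the places of $L$ above $\fr_\gamma$, such that $\Psi(f_\gamma)\in U_V(L)/p^c$ is independent of $\gamma$. It contains the module $\cN_0\cong\Z/p^c$ of tuples in which all $f_\gamma$ are the same constant. We claim that $\cN=\cN_0$.

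A tuple fixed by $\Gal(L/K_1)$ has the form $f_\gamma=a_\gamma1_{\fs_\gamma}$, with $a_\gamma\in(\Z/p^c)[\Gamma]$. It satisfies
\[a_\gamma\theta+a_\gamma(\gamma-1)\theta'=a_1\theta\quad\text{in }U_V(K_1)/p^c.\]
By Lemma \ref{free}, $a_\gamma=a_1$ and $a_1(\gamma-1)=0$ for all $\gamma$. So the tuple lies in $\cN_0$. Now let $x\in\cN$ be $G$-invariant modulo $\cN_0$. Then $\sigma\mapsto\sigma x-x$ is a homomorphism $G\to\cN_0$, so it is trivial on $\Gal(L/K_1)$. Hence $x\in\cN_0$, and the claim follows from the fixed point principle.

\emph{Step 2.} Put $k_0=2c_0+2$. Let $\cC_0$ be the set of $s\in L^\times$, with $\ord_ws\geq k_0$ for all $w\mid p$, for which there are $z_\gamma\in E_{\{\fr_\gamma\}}(L)$ and $u\in E(L)$ with the following properties. At all $w$ above $V$,
\begin{gather*}
\ord_w(z_1-1)=\ord_ws+b_w,\\
\ord_w(z_\gamma/z_1-1)\geq\ord_ws+c,\qquad\ord_w(uz_1-1)\geq\ord_ws+c.
\end{gather*}
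At all $w$ above $V'$,
\[\ord_w(uz_1-1)=\ord_ws+b_w,\qquad\ord_w(z_\gamma-1)\geq\ord_ws+c.\]
The number $b_w$ depends only on the prime of $K$ below $w$, and lies in its value group. So $\cC_0$ is diophantine.

We check that $p^k\in\cC_0$ for $k\geq k_0$. By Propositions \ref{control}(2) and \ref{square}, some element of $E_{\{\fr_\gamma\}}(K)\otimes\Z_p$ has $f=p^k$ and $\loc_{V'}=0$. Let $z_\gamma$ be a normalized element close to it. Let $u\in E(K)$ be normalized, with $\loc_Vu$ close to $-\loc_Vz_1$. By \eqref{trace}, we have $\loc_Vz_\gamma\equiv p^kt$ and $\loc_{V'}(uz_1)\equiv-p^k\cA t$ modulo $p^{k+c+c_0}$. All the conditions now follow from \eqref{compare}.

\emph{Step 3.} Let $s\in\cC_0$. Put $\kappa=\min_{w\mid p}\ord_ws$ and $a=\lfloor\kappa\rfloor-2c_0$. Since $b_w\geq-c_0$, the conditions and \eqref{compare} give
\[\loc_Vz_1\equiv0\pmod{p^a},\qquad\Psi(z_\gamma)\equiv\loc_Vz_1\pmod{p^{a+c}}.\]
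Hence each $f(z_\gamma)$ is divisible by $p^a$, and the functions $p^{-a}f(z_\gamma)$ form an element of $\cN$. By Step 1 and the equality $\Psi(uz_1)=\Psi(z_1)$, there is $\mu\in\Z$ such that
\[\loc_Vz_1\equiv\mu t,\qquad\loc_{V'}(uz_1)\equiv-\mu\cA t\pmod{p^{a+c}}.\]
So at each $w\mid p$, the numbers $\ord_ws+b_w$ and $\ord_p\mu+b_w$ are equal as soon as one of them is less than $a+c-c_0$. By the choice of $c$, we have $\kappa+b_w<a+c-c_0$ for all $w$. At a place where $\kappa$ is attained, we get $\ord_p\mu=\kappa$. At every other place we then get $\ord_ws=\ord_p\mu$. Thus $\cC=p^{-k_0}\cC_0$ has the required properties.
\end{proof}

For $s\in\cC$ we write $\ord s$ for the common valuation. The next lemma transfers such a number, modulo a power of $p$, to the places above $R$.

\begin{lemma}\label{transfer}
Let $\fr\in R$ and $R_\fr=R_0\cup\{\fr,\fp\}$. There is $\lambda_\fr\in\Z_p^\times$ such that the following hold for all integers $n,k\geq0$.
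\begin{enumerate}
\item Let $z\in\wt E_{R_\fr}(L)$ satisfy $f(z)=hn$ above $\fp$ and $\loc_{\wt V}z\equiv0\pmod{p^k}$. Then $f(z)\equiv\lambda_\fr n\pmod{p^k}$ at all places above $\fr$.
\item For every integer $m$ prime to $p$, there is a normalized $z\in\wt E_{R_\fr}(K)$ as in (1) with $m\mid f_\fr(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R'=R_0\cup\{\fr\}$. By our choices, $\loc_{\wt V}\colon\wt E_{R'}(K)\otimes\Z_p\to\wt U_{\wt V}(K)$ is an isomorphism. By Lemma \ref{chebotarev}(2) and Proposition \ref{control}(3), every class in $\wt\Sel{}_{R'}^{\wt V}(K)$ comes from $\wt E_{R'}(K)$. So this Selmer group vanishes.

Let $\omega\in\wt E_{R'}(K)\otimes\Z_p$ satisfy $\loc_{\wt V}\omega=-\loc_{\wt V}\pi$, and put $\lambda_\fr=f_\fr(\omega)$. The element $\alpha$ attached to $\fr$ has the same localization as $\pi$ modulo $p$, so $\lambda_\fr\equiv-1\pmod p$.

In (1), the element $z\pi^{-n}$ lies in $\wt E_{R'}(F)$ for some layer $F$, and it has the same localization as $n\omega$ modulo $p^k$. By Proposition \ref{control}(1), it is congruent to $n\omega$ modulo $p^k$. This proves (1). For (2), take $z=\pi^nx^m$, where $x\in\wt E_{R'}(K)$ is normalized and close to $m^{-1}n\omega$.
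\end{proof}

\subsection{Small nonzero values}
Let $\lambda$ be the function on $R(L)$ that equals $\lambda_\fr$ above $\fr$. For a layer $F$, a subset $X\subseteq R(F)$ and a function $\epsilon\colon V(F)\to\{0,1,-1\}$, put
\[\Theta(X,\epsilon)=\cA\big(\epsilon\cdot\Psi(\lambda1_X)\big)\in U_{V'}(F).\]
Here $\epsilon$ multiplies the component at $y$ by $\epsilon(y)$.

\begin{proposition}\label{small}
For every $j\geq1$, there are $F$, $X$, $\epsilon$ and $w\in V'(F)$ such that $\Theta(X,\epsilon)_w$ is a nonzero element of $p^jU_w(F)$.
\end{proposition}
\begin{proof}
Take $F$ from Lemma \ref{growth}, with $a=4$ and with $C$ large in terms of $j$ and $K$.

\emph{Step 1.} We show that for each $y\in V(F)$, the map $\Z_p^{R(F)}\to U_y(F)$, $f\mapsto\Psi(f)_y$, is surjective. Let $y_1$ be the place of $K_1$ below $y$, and put $D=D_y\cap\Gal(F/K_1)$. The image is $D$-stable, and the rank of $U_y(F)$ is $\#D$ times that of $U_{y_1}(K_1)$. By Lemma \ref{free}, it suffices to show that the $D$-traces of elements of the image span $U_{y_1}(K_1)/p$.

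Suppose that a nonzero linear form $\phi\colon U_{y_1}(K_1)\to\F_p$ kills these traces. The map
\[U_V(K_1)\to\F_p^\Gamma,\qquad\theta\mapsto\big(\phi((\gamma\theta)_{y_1})\big)_{\gamma\in\Gamma}\]
is nonzero and equivariant. By the fixed point principle, some $\theta$ maps to the constant function $1$. Then $\phi(\Psi(1_\fs)_{y_1})=1$ for \emph{every} prime $\fs$ of $K_1$ above $\fr_\theta$.

We claim that, for one such $\fs$, the group $D$ acts freely on the places of $F$ above $\fs$. This is clear if $D=1$. Otherwise, let $H$ be the subgroup of order $p$ of the cyclic group $D$. The decomposition groups above $\fr_\theta$ are cyclic, so each has at most one subgroup of order $p$. Hence the places above $\fr_\theta$ fixed by $H$ lie in a single orbit of the normalizer of $H$. By Lemma \ref{growth}(2), this normalizer is a proper subgroup of the $p$-group $\Gal(F/K)$. So it has proper image in the abelianization $\Gamma$. Since $\fr_\theta$ splits completely in $K_1$, the claim follows.

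For this $\fs$, the function $1_\fs$ is the $D$-trace of an element of $\Z_p^{R(F)}$. So $\phi(\Psi(1_\fs)_{y_1})=0$, a contradiction.

\emph{Step 2.} Fix $w\in V'(F)$, and let $Y$ be the set of $y\in V(F)$ with $\cA_{wy}\neq0$. For $y\in Y$ put
\[a_y(X)=\cA_{wy}\big(\Psi(\lambda1_X)_y\big)\in U_w(F).\]
This is additive in $X$, and by Step 1 it is nonzero on some singleton. So it is nonzero for at least half of all subsets $X$. By averaging, there is one $X$ such that $a_y(X)\neq0$ for at least half of all $y\in Y$.

The rank $r$ of $U_w(F)$ is at most $2e[K:\Q]$. Since $[F:K]>Ce^4$, Proposition \ref{spread} shows that $\#Y\geq2rp^j$ if $C$ is large enough. Choose a total order compatible with addition on the torsion-free group $U_w(F)$. Attach a sign to each nonzero $a_y(X)$ so as to make it positive. We now have at least $rp^j$ positive elements.

By Olson's theorem \cite{Ols}, any sequence of $1+r(p^j-1)$ elements of $(\Z/p^j)^r$ has a nonempty subsequence with sum zero. So some nonempty sum of our positive elements lies in $p^jU_w(F)$. This sum is positive, hence nonzero, and it has the form $\Theta(X,\epsilon)_w$.
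\end{proof}

\subsection{Multiplication}

\begin{proposition}\label{multiplication}
The set of $(s_1,s_2,s_3)\in\cC^3$ with $\ord s_1\cdot\ord s_2=\ord s_3$ is diophantine.
\end{proposition}
\begin{proof}
Put $s_0=p$ and $n_i=\ord s_i$, so that $n_0=1$. Put $n=\ord(s_1s_2s_3)$. We ask for $s\in\cC$, and for elements
\[z_{i,\fr}\in\wt E_{R_\fr}(L),\qquad x_i\in E_R(L),\qquad u_i\in E(L)\qquad(0\leq i\leq3,\ \fr\in R),\]
with $u_0\neq1$, that satisfy the following conditions, where $k=\ord s$.
\begin{enumerate}
\item $f(z_{i,\fr})=hn_i$ above $\fp$, and $\ord_w(z_{i,\fr}-1)\geq k$ for all $w$ above $\wt V$.
\item At each place $\fs$ above each $\fr\in R$, either $f_\fs(x_i)=f_\fs(z_{i,\fr})$ for all $i$, or $f_\fs(x_i)=0$ for all $i$.
\item $\ord_w(x_i-1)\geq k$ for all $w$ above $V'$.
\item At each place $y$ above $V$, there is $\epsilon\in\{0,1,-1\}$ such that $\ord_y(u_ix_i^{-\epsilon}-1)\geq k$ for all $i$.
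\item At some place $w$ above $V'$, with $m=\ord_w(u_0-1)$, we have
\begin{gather}
\ord_w(u_i-1)\geq2\text{ for all }i,\qquad m\geq n,\qquad k\geq2m+2c_0,\label{sizes}\\
\ord_w\big((u_1-1)(u_2-1)-(u_0-1)(u_3-1)\big)\geq2m+n.\label{product}
\end{gather}
\end{enumerate}
By Lemmas \ref{valuation} and \ref{places}, these conditions are diophantine.

Suppose that (1)--(4) and \eqref{sizes} hold, with all elements defined over a layer $F$. Let $X\subseteq R(F)$ be the set where the first alternative in (2) holds. Let $\epsilon$ be a function on $V(F)$ as in (4). We compute modulo $p^{k-c_0}$, using \eqref{compare}. By (1), (2) and Lemma \ref{transfer}, we have $f(x_i)\equiv n_i\lambda1_X$. By (3), we have $\loc_Vx_i\equiv n_i\Psi(\lambda1_X)$. Then (4) gives
\begin{equation}\label{linear}
\loc_{V'}u_i\equiv n_i\,\Theta(X,\epsilon).
\end{equation}
The $u_i$ are principal units at $w$, so $\ord_w(u_iu_0^{-n_i}-1)\geq k-2c_0\geq2m$. By the binomial theorem,
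\[\ord_w\Big(\frac{u_i-1}{u_0-1}-n_i\Big)\geq m\geq n.\]
Hence \eqref{product} is equivalent to $n_1n_2\equiv n_3\pmod{p^n}$. Since $n=n_1+n_2+n_3$, both $n_1n_2$ and $n_3$ lie in $[0,2^n)$. So \eqref{product} is equivalent to $n_1n_2=n_3$.

It remains to show that (1)--(4) and \eqref{sizes} can be satisfied for any $s_1,s_2,s_3\in\cC$. By Proposition \ref{small}, choose $F$, $X$, $\epsilon$ and $w$ such that $m=\nu_w(\Theta(X,\epsilon))$ is finite and at least $n+2$. Take an integer $k\geq2m+2c_0$, and put $s=p^k$.

The normalized elements of $E_R(F)$ have image under $f$ of some index $m_0$ prime to $p$ in $\Z^{R(F)}$. Take $z_{i,\fr}$ from Lemma \ref{transfer}(2), with precision $p^{k+c_0}$ and with $m_0\mid f_\fr(z_{i,\fr})$. There are then normalized $x_i\in E_R(F)$ such that $f(x_i)=f_\fr(z_{i,\fr})1_X$ above each $\fr$. By Proposition \ref{square}, we may multiply them by normalized relative units so that $\loc_{V'}x_i\equiv0\pmod{p^{k+c_0}}$. By the same proposition, there are normalized $u_i\in E(F)$ with $\loc_Vu_i\equiv\epsilon\cdot\loc_Vx_i\pmod{p^{k+c_0}}$.

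Now (1)--(4) hold, and \eqref{linear} holds modulo $p^{k+c_0}$. Since $k>m\geq2$, it follows that $\ord_w(u_0-1)=m$ and $\ord_w(u_i-1)\geq m$. So $u_0\neq1$, and \eqref{sizes} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The map $\ord\colon\cC\to\Z_{\geq0}$ is surjective. The relations $\ord s_1=1$ and $\ord s_1+\ord s_2=\ord s_3$ are diophantine by Lemma \ref{valuation}, and multiplication is diophantine by Proposition \ref{multiplication}. Fix $N$ for which $\cC$ and these three relations are defined over $\cO_L[1/N]$. Their definitions involve finitely many parameters.

Any polynomial equation in nonnegative integers can be rewritten effectively as a system of equations of the forms $n_1=1$, $n_1+n_2=n_3$ and $n_1n_2=n_3$. Substituting our definitions gives a system over $\cO_L[1/N]$ which is solvable exactly when the original equation is. The result follows from \cite{DPR,Mat}.
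\end{proof}

\section{The primes 2 and 3, and an explicit example}\label{s5}

Let $p\in\{2,3\}$, and let $K$ be totally imaginary with $\mu_p\subset K$. Then $W$ is the module of vectors with sum zero in $\F_p^\ell$, and $\#W=\ell+1$. Its linear group is $S_\ell$, and its affine group is $S_{\ell+1}$. This lets us count Selmer classes by counting fields, following Davenport--Heilbronn and Datskovsky--Wright \cite{DW}.

Let $S$ be a finite set of places of $K$ containing the archimedean places and those above $6$. We order extensions of $K$ by the norm of the prime-to-$S$ part of their relative discriminant. The following is a special case of \cite[Theorem 4]{BSW}.

\begin{theorem}[Bhargava--Shankar--Wang]\label{count}
Let $d\in\{2,3,4\}$. For $v\in S$, let $\mathcal B_v$ be a set of isomorphism classes of \'etale $K_v$-algebras of degree $d$. Consider the extensions $B/K$ of degree $d$ whose Galois closure has group $S_d$, whose discriminant is squarefree outside $S$, and which satisfy $B\otimes K_v\in\mathcal B_v$ for $v\in S$. Their number up to $X$, weighted by $1/\#\Aut B$, is
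\[\Big(\kappa_S\prod_{v\in S}\ \sum_{B_v\in\mathcal B_v}\frac1{\#\Aut B_v}+o(1)\Big)X,\]
where $\kappa_S=\frac12\operatorname{Res}_{s=1}\zeta_{K,S}(s)\prod_{v\notin S}(1-(\Nm v)^{-2})$ does not depend on $d$.
\end{theorem}

Here we have used that, for $v\notin S$, the \'etale algebras with squarefree discriminant have mass $1+1/\Nm v$ in every degree $d\geq2$.

For each $v\in S$, fix an \'etale algebra $M_v$ of degree $\ell$ and an $\Aut(M_v)$-stable subgroup $\cL_v\subseteq H^1(K_v,W)$. Let $\mathcal F$ be the family of Theorem \ref{count} with $d=\ell$ and $\mathcal B_v=\{M_v\}$. For $M\in\mathcal F$, let $\Sel_\cL(M)$ consist of the classes in $H^1(K,W)$ that lie in $\cL_v$ for $v\in S$ and are unramified outside $S$.

\begin{proposition}\label{average}
The average of $\#\Sel_\cL(M)-1$ over $\mathcal F$ is $\prod_{v\in S}\#\cL_v/\#W(K_v)$.
\end{proposition}
\begin{proof}
Since $S_{\ell+1}=W\rtimes S_\ell$, an \'etale algebra $B$ of degree $\ell+1$ is the same thing as an \'etale algebra $M$ of degree $\ell$ together with a torsor under the corresponding module $W$. Let $x$ be the class of the torsor.

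The $S_\ell$-module $W$ is irreducible and $H^1(S_\ell,W)=0$. So for $M\in\mathcal F$, the algebra $B$ is a field with group $S_{\ell+1}$ exactly when $x\neq0$. At $v\notin S$, the discriminant of $B$ is squarefree exactly when inertia acts through at most one transposition. Equivalently, the discriminant of $M$ is squarefree and inertia fixes a point of the torsor, that is, $x$ is unramified. In this case the two discriminants agree at $v$.

Thus the sum of $(\#\Sel_\cL(M)-1)/\#\Aut M$ over the members of $\mathcal F$ up to $X$ is the count in Theorem \ref{count} for $d=\ell+1$, where $\mathcal B_v$ consists of the algebras arising from $M_v$ and $\cL_v$. Each local torsor has automorphism group $W(K_v)$. So the orbit-stabilizer formula gives
\[\sum_{B_v\in\mathcal B_v}\frac1{\#\Aut B_v}=\frac{\#\cL_v}{\#W(K_v)\cdot\#\Aut M_v}.\]
Dividing by the count for $\mathcal F$ gives the result.
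\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P/K$ be finite. For sufficiently divisible $N$, the ring $\cO_{LP}[1/N]$ is free of finite rank over $\cO_L[1/N]$. So systems over the former can be rewritten as systems over the latter, and we are free to replace $L/K$ by $LP/P$.

We may thus assume that $K/\Q$ is Galois and contains $\mu_3$. Let $g$ be the number of primes above $p$, let $d$ be their common local degree, and put $b=(\ell-1)d$. Adjoining a quadratic field not contained in $K$, in which $p$ splits, doubles $g$ and preserves $d$. So we may assume that $g$ is even and $g>4p^{2b+4}$. We verify the two hypotheses of Theorem \ref{criterion}.

Choose a prime $q>3$ that splits completely in $K$ and lies below no prime of $\Sigma$. Let $S$ consist of $\Sigma$ and the places above $6q\infty$. At finite $v\in S$ not above $p$, we always let $\cL_v$ be the group of unramified classes. Away from $p$, a class is unramified exactly when its divisor vanishes modulo $p$. The factors in Proposition \ref{average} are as follows.
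\begin{center}
\begin{tabular}{ll}
place and local condition & $\#\cL_v/\#W(K_v)$\\ \hline
$v$ complex & $(\#W)^{-1}$\\
$v\nmid p$ finite, unramified classes & $1$\\
$v\mid p$ inert, $\cL_v=0$ & $1$\\
$v\mid p$ inert, all classes & $(\#W)^{d}$\\
$v\mid p$ split, all classes & $(\#W)^{d+1}$
\end{tabular}
\end{center}
There are $gd/2$ complex places.

\emph{The field $\wt M$.} Take a family in which one prime $\fp\mid p$ splits completely, while the other primes above $p$ and the primes of $\Sigma$ are inert. Allow all classes at $\fp$, and put $\cL_v=0$ at the other primes above $p$. The average of $\#\Sel_\cL-1$ is $(\#W)^{d+1-gd/2}<1$. So some member $\wt M$ has $\Sel_\cL(\wt M)=0$. This group contains $\wt\Sel{}_{\{\fp\}}^{\wt V}(K)$, and hypothesis (2) follows.

\emph{The field $M$.} Take a family in which the primes above $p$ and the primes of $\Sigma$ are inert, and in which the primes above $q$ behave as in Definition \ref{balanced}(2). Let $V$ range over the sets of $g/2$ primes above $p$. For each $V$, the average of $\#\Sel_\emptyset^V(K)-1$ is exactly $1$. Hence
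\begin{equation}\label{total}
\sum_V\big(\#\Sel_\emptyset^V(K)-1\big)\quad\text{has average}\quad\binom g{g/2}.
\end{equation}

We claim that, for every member of the family, some $\Sel_\emptyset^V(K)$ has dimension at least $2$. The space $E(K)/p$ has dimension $bg/2$, and each $U_v(K)/p$ has dimension $b$. So the classes that vanish at $g/2-3$ given primes above $p$ contain a subspace $H$ of dimension $b+2$. For each of the remaining $g/2+3$ primes, choose a plane in $H$ on which the localization vanishes. Since $H$ has fewer than $p^{2b+4}$ planes, some plane is chosen three times. That plane vanishes at $g/2$ primes, which proves the claim.

Suppose that $\Sel_\emptyset^V(K)\neq0$ for all members and all $V$. By the claim, the sum in \eqref{total} is then always at least $\binom g{g/2}+2$, a contradiction. So some member $M$ is balanced. This is hypothesis (1), and Theorem \ref{criterion} applies.
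\end{proof}

\begin{proof}[Proof of Theorem \ref{main aux}]
Let $d$ be the $p$-rank of the class group. The group $G=\Gal(L/K)$ has $d$ generators and, by Shafarevich's bound, at most $d+r$ relations (cf.\ \cite{GS} and \cite[Chapter X]{NSW}). The hypothesis gives $d+r<d^2/4$. A $p$-adic analytic pro-$p$ group of generator rank $d\geq2$ needs at least $d^2/4$ relations (cf.\ \cite{Lub} and \cite[Interlude D]{DDMS}). So $L/K$ is non-analytic, and Theorem \ref{main} applies.

The primes that ramify in $\Q(\sqrt{-30030})$ are $2,3,5,7,11$ and $13$. By genus theory, its class group has $2$-rank $5>2+2\sqrt2$. Similarly, a quadratic field with at least eight ramified primes has class group of $2$-rank at least $6>2+2\sqrt3$. Such fields have density one.
\end{proof}

\begin{thebibliography}{DDMS99}

\bibitem[ABHS26]{ABHS} L. Alp\"oge, M. Bhargava, W. Ho and A. Shnidman. Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field. \emph{Invent. Math.}, 243:1129--1139, 2026.

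\bibitem[BB26]{BB} M. Bhargava and A. Burungale. A Diophantine definition of $\Z$ in $\Q$. arXiv:2611.16130.

\bibitem[BSW]{BSW} M. Bhargava, A. Shankar and X. Wang. Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces. arXiv:1512.03035.

\bibitem[Das23]{Das} S. Dasgupta. Ranks of matrices of logarithms of algebraic numbers I: the theorems of Baker and Waldschmidt--Masser. arXiv:2303.02037.

\bibitem[DW88]{DW} B. Datskovsky and D. J. Wright. Density of discriminants of cubic extensions. \emph{J. Reine Angew. Math.}, 386:116--138, 1988.

\bibitem[DPR61]{DPR} M. Davis, H. Putnam and J. Robinson. The decision problem for exponential diophantine equations. \emph{Ann. of Math.}, 74:425--436, 1961.

\bibitem[Den80]{Den} J. Denef. Diophantine sets over algebraic integer rings. II. \emph{Trans. Amer. Math. Soc.}, 257:227--236, 1980.

\bibitem[DL78]{DL} J. Denef and L. Lipshitz. Diophantine sets over some rings of algebraic integers. \emph{J. London Math. Soc.}, 18:385--391, 1978.

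\bibitem[Dit18]{Dit} P. Dittmann. Irreducibility of polynomials over global fields is diophantine. \emph{Compos. Math.}, 154:761--772, 2018.

\bibitem[DDMS99]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal. \emph{Analytic pro-$p$ groups}. Second edition, Cambridge University Press, 1999.

\bibitem[FM95]{FM} J.-M. Fontaine and B. Mazur. Geometric Galois representations. In \emph{Elliptic curves, modular forms, and Fermat's last theorem}, pages 41--78. International Press, 1995.

\bibitem[GS64]{GS} E. S. Golod and I. R. Shafarevich. On the class field tower. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 28:261--272, 1964.

\bibitem[Koe16]{Koe} J. Koenigsmann. Defining $\Z$ in $\Q$. \emph{Ann. of Math.}, 183:73--93, 2016.

\bibitem[KP24]{KP} P. Koymans and C. Pagano. Hilbert's tenth problem via additive combinatorics. arXiv:2412.01768.

\bibitem[Lub83]{Lub} A. Lubotzky. Group presentation, $p$-adic analytic groups and lattices in $\mathrm{SL}_2(\mathbb C)$. \emph{Ann. of Math.}, 118:115--130, 1983.

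\bibitem[Mat70]{Mat} Yu. V. Matiyasevich. The Diophantineness of enumerable sets. \emph{Dokl. Akad. Nauk SSSR}, 191:279--282, 1970.

\bibitem[MR18]{MR} B. Mazur and K. Rubin, with an appendix by M. Larsen. Diophantine stability. \emph{Amer. J. Math.}, 140:571--616, 2018.

\bibitem[MRS23]{MRSunits} B. Mazur, K. Rubin and A. Shlapentokh. Defining $\Z$ using unit groups. arXiv:2303.02521.

\bibitem[MRS24]{MRS} B. Mazur, K. Rubin and A. Shlapentokh. Existential definability and diophantine stability. \emph{J. Number Theory}, 254:1--64, 2024.

\bibitem[NSW08]{NSW} J. Neukirch, A. Schmidt and K. Wingberg. \emph{Cohomology of number fields}. Second edition, Springer, 2008.

\bibitem[Ols69]{Ols} J. E. Olson. A combinatorial problem on finite abelian groups, I. \emph{J. Number Theory}, 1:8--10, 1969.

\bibitem[Ope26]{OAI} OpenAI. Hilbert's tenth problem over the rational numbers. Preprint, 2026.

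\bibitem[Phe91]{Phe} T. Pheidas. Hilbert's tenth problem for fields of rational functions over finite fields. \emph{Invent. Math.}, 103:1--8, 1991.

\bibitem[Poo09]{Poo} B. Poonen. Characterizing integers among rational numbers with a universal-existential formula. \emph{Amer. J. Math.}, 131:675--682, 2009.

\bibitem[RW23]{RW} A. Ray and T. Weston. Hilbert's tenth problem in anticyclotomic towers of number fields. arXiv preprint, 2023.

\bibitem[Rum86]{Rum} R. S. Rumely. Arithmetic over the ring of all algebraic integers. \emph{J. Reine Angew. Math.}, 368:127--133, 1986.

\bibitem[Shl07]{Shl07} A. Shlapentokh. Diophantine definability and decidability in the extensions of degree 2 of totally real fields. \emph{J. Algebra}, 313:846--896, 2007.

\bibitem[Shl09]{Shl09} A. Shlapentokh. Rings of algebraic numbers in infinite extensions of $\Q$ and elliptic curves retaining their rank. \emph{Arch. Math. Logic}, 48:77--114, 2009.

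\bibitem[Shl18]{Shl18} A. Shlapentokh. First-order decidability and definability of integers in infinite algebraic extensions of the rational numbers. \emph{Israel J. Math.}, 226:579--633, 2018.

\bibitem[Wal81]{Wal} M. Waldschmidt. Transcendance et exponentielles en plusieurs variables. \emph{Invent. Math.}, 63:97--127, 1981.

\end{thebibliography}
\end{document}
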